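\documentclass{amsart}
\usepackage{natbib,amssymb,enumerate,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\g}{\mathsf q}
\newcommand{\T}{\mathbf T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\RV}{\mathrm R}
\newcommand{\HH}{\mathrm H}

\title{Fluctuations of random Motzkin paths with general edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
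We characterize the edge weights, bounded away from zero and infinity, for which random Motzkin paths have the scaling limit that Bryc and Wang found for constant weights. The condition is necessary for convergence of the two end-points and sufficient for convergence in $D[0,1]$. A second necessary and sufficient condition governs the step counts.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and main result}
By a Motzkin path of length $L$ we mean a sequence $\gamma=(\gamma_0,\dots,\gamma_L)$ of non-negative integers with $|\gamma_k-\gamma_{k-1}|\le1$. Both end-points are free. For $x\in[0,1]$, let $U_L(x)$, $H_L(x)$ and $D_L(x)$ be the numbers of up, horizontal and down steps among the first $\fl{Lx}$ steps.

An up, horizontal or down step that starts at altitude $n$ has weight
\[
\T(n,n+1)=a_n,\qquad \T(n,n)=b_n,\qquad \T(n,n-1)=c_n\quad(n\ge1),
\]
and the other entries of the matrix $\T$ are zero. Our only standing assumption on the weights is that
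\begin{equation}\label{ell}
\text{all the numbers $a_n,b_n,c_n$ belong to one compact subset of $(0,\infty)$.}
\end{equation}
Given real $\A,\C$ with $\A+\C>0$, put $\rho_{L,0}=1-\C/\sqrt L$ and $\rho_{L,1}=1-\A/\sqrt L$. For large $L$, the random Motzkin path has the law
\[
\PP_L(\gamma)=\frac1{\mathfrak C_L}\,\rho_{L,0}^{\gamma_0}\,\rho_{L,1}^{\gamma_L}\prod_{k=1}^L\T(\gamma_{k-1},\gamma_k),
\]
where $\mathfrak C_L<\infty$ is the normalizing constant.

The limits are built from the kernels
\[
\g^{(\delta)}_t(x,y)=\frac{\sqrt{xy}}t\,e^{-(x^2+y^2)/(2t)}I_{\delta/2-1}(xy/t),\qquad \delta,t,x,y>0 .
\]
Here $\g^{(3)}$ is the kernel of Brownian motion killed at zero, and $\g^{(1)}$ is that of reflected Brownian motion. For $v>0$, let $\xi^{(\delta,v)}$ be the continuous process on $[0,1]$ whose density at times $0=x_0<\dots<x_d=1$ is
\begin{equation}\label{xi}
\frac1{\mathfrak K}\,e^{-\C y_0-\A y_d}\prod_{k=1}^d\g^{(\delta)}_{v(x_k-x_{k-1})}(y_{k-1},y_k),\qquad
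\mathfrak K=\iint e^{-\C x-\A y}\g^{(\delta)}_v(x,y)\,dx\,dy .
\end{equation}
In the notation of \citet{BW24}, $\xi^{(3,v)}=\sqrt v\,\wt\eta^{(\A\sqrt{2v},\,\C\sqrt{2v})}$. We study the limits
\begin{align}
L^{-1/2}\big(\gamma_{\fl{Lx}}\big)_{x\in[0,1]}&\Rightarrow\xi^{(\delta,v)},\label{path}\\
L^{-1/2}\big(\gamma_{\fl{Lx}},\,H_L(x)-\theta\fl{Lx}\big)_{x\in[0,1]}&\Rightarrow\big(\xi^{(\delta,v)},\sqrt{\theta(1-\theta)}\,B\big),\label{joint}
\end{align}
where $B$ is a standard Brownian motion independent of $\xi^{(\delta,v)}$. Since $U_L(x)-D_L(x)=\gamma_{\fl{Lx}}-\gamma_0$ and $U_L(x)+D_L(x)=\fl{Lx}-H_L(x)$, \eqref{joint} gives the joint limit of all three counts.

\citet[Theorem 1.1]{BW24} treated the constant weights $a_n=c_n=1$, $b_n=\sigma>0$. They proved \eqref{path} and \eqref{joint} in the sense of finite-dimensional distributions, with $\delta=3$, $v=2/(2+\sigma)$ and $\theta=\sigma/(2+\sigma)$. We find all the weights \eqref{ell} that lead to limits of this form.

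The answer involves the polynomials defined by $p_{-1}=0$, $p_0=1$ and
\[
xp_n(x)=a_np_{n+1}(x)+b_np_n(x)+c_np_{n-1}(x),\qquad n\ge0 .
\]
Let $\nu$ be their orthogonality measure and $\Lambda=\max\operatorname{supp}\nu$. The zeros of $p_n$ lie below $\Lambda$, so the numbers
\[
\pi_n=p_n(\Lambda),\qquad \wt\pi_n=\pi_n\prod_{k=1}^n\frac{a_{k-1}}{c_k},\qquad m_n=\pi_n\wt\pi_n,\qquad r_n=\frac{\Lambda}{a_n\wt\pi_n\pi_{n+1}}
\]
are positive. For real $n\ge0$, let $\Pi_n$, $\wt\Pi_n$ and $V_n$ be the sums of $\pi_k$, $\wt\pi_k$ and $m_k$ over $0\le k\le n$. We use two conditions.
\begin{description}
\item[$\RV(\delta,v)$] $\Pi$ and $\wt\Pi$ are regularly varying of index $(\delta+1)/2$, $V$ is regularly varying of index $\delta$, and
\[
\psi_n:=\frac{\Lambda p_n'(\Lambda)}{p_n(\Lambda)}\sim\frac{n^2}{\delta v}.
\]
\item[$\HH(\theta)$] With $\Delta_k=\sum_{j\le k}m_j(b_j/\Lambda-\theta)$, we have $\sum_{k\le n}r_k\Delta_k^2=o(V_n)$.
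\end{description}

\begin{theorem}\label{thm:1}
Assume \eqref{ell} and let $v>0$.
\begin{enumerate}[(i)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item Condition $\RV(3,v)$ holds.
\item For some $\A,\C$ with $\A+\C>0$, we have $L^{-1/2}(\gamma_0,\gamma_L)\Rightarrow(\xi^{(3,v)}_0,\xi^{(3,v)}_1)$.
\item For all $\A,\C$ with $\A+\C>0$, \eqref{path} holds in $D[0,1]$ with $\delta=3$.
\end{enumerate}
\item Suppose that $\RV(3,v)$ holds, $\A+\C>0$ and $\theta\in(0,1)$. Then \eqref{joint} holds in $D([0,1],\mathbb R^2)$ with $\delta=3$ if and only if $\HH(\theta)$ holds.
\end{enumerate}
\end{theorem}

\begin{remark}
For constant weights, $\Lambda=2+\sigma$, $\pi_n=\wt\pi_n=n+1$ and $\psi_n=(2+\sigma)n(n+2)/6$. Also $\Delta_n=0$ when $\theta=\sigma/(2+\sigma)$. Thus Theorem \ref{thm:1} contains the theorem of Bryc and Wang, with the convergence in $D[0,1]$ that they expected in their Remark 1.2.
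\end{remark}

Sufficiency holds for every $\delta$.

\begin{theorem}\label{thm:2}
Assume \eqref{ell} and $\RV(\delta,v)$ with $\delta,v>0$, and let $\A+\C>0$. Then
\begin{equation}\label{CL}
\mathfrak C_L\sim\frac{(\delta+1)^2}{4\delta}\,\mathfrak K\,\Lambda^L\,\frac{\Pi_{\sqrt L}\,\wt\Pi_{\sqrt L}}{V_{\sqrt L}},
\end{equation}
and \eqref{path} holds in $D[0,1]$. If in addition $\HH(\theta)$ holds with $\theta\in(0,1)$, then \eqref{joint} holds in $D([0,1],\mathbb R^2)$.
\end{theorem}

We do not prove a converse for $\delta\ne3$, and we do not consider edge weights that depend on $L$. For short-range perturbations of constant weights, the conditions reduce to a test on a single sequence.

\begin{corollary}\label{cor}
Assume \eqref{ell} and $\sum_nn(|a_n-1|+|b_n-\sigma|+|c_n-1|)<\infty$. Put $y_n=p_n(2+\sigma)$, $v=2/(2+\sigma)$ and $\theta=\sigma/(2+\sigma)$.
\begin{enumerate}[(i)]
\item If $(y_n)$ is positive and unbounded, then \eqref{joint} holds with $\delta=3$. This is the case when $a_nc_{n+1}\le1$ and $b_n\le\sigma$ for all $n$.
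\item If $(y_n)$ is positive and bounded, then \eqref{path} holds with $\delta=1$.
\item If $y_n\le0$ for some $n$, then \eqref{path} with $\delta=3$ fails for every choice of $v$.
\end{enumerate}
\end{corollary}

\begin{example}
The weights need not converge. Let $a_n=c_{n+1}$ be bounded away from $0$ and $\infty$, with $n^{-1}\sum_{k<n}1/a_k\to\alpha$. Put $a_{-1}=1$ and $b_n=K-a_n-a_{n-1}$, where $K>2\sup_{n\ge-1}a_n$. The quadratic form of $KI-\T$ is $\sum_{n\ge-1}a_n(f_{n+1}-f_n)^2$ with $f_{-1}=0$. Hence $\Lambda=K$ and $\pi_n=\wt\pi_n=\sum_{k=-1}^{n-1}1/a_k\sim\alpha n$. Formula \eqref{psi} below gives $\RV(3,2/(K\alpha))$. This covers periodic sequences $(a_n)$ and almost every realization of a stationary ergodic one.

Now take $a_n=1+1/(n+2)$ for $n\ge0$, and $K=2+\sigma$ with $\sigma>1$. The weights converge to $(1,\sigma,1)$, and the path has the same limit as for constant weights. But $\Delta_n\sim-n^2/K$ when $\theta=\sigma/K$, so \eqref{joint} fails.
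\end{example}

\begin{example}
A perturbation of order $n^{-2}$ can change the limit. Fix $\delta>0$ and put $y_n=(n+1)^{(\delta-1)/2}$ for $n\ge0$, with $y_{-1}=0$. For large $\sigma$, take $a_n=c_n=1$ and
\[
b_n=2+\sigma-\frac{y_{n+1}+y_{n-1}}{y_n}=\sigma-\frac{(\delta-1)(\delta-3)}{4n^2}+O(n^{-3}).
\]
As in Section \ref{sec:cor}, $\Lambda=2+\sigma$, $\pi_n=y_n$, and $\RV(\delta,2/(2+\sigma))$ holds.
\end{example}

\subsection{Motivation}
The increments of $\xi^{(3,v)}$ form the non-Gaussian part of the stationary measure that \citet{BLD22} proposed for the KPZ fixed point on an interval. It is therefore natural to ask which path models converge to this process. Bounded edge weights with geometric boundary weights are singled out in \citet[Section 2]{BW24}, but the limit theorem there is for constant weights. Proposition 1.3 of that paper obtains functional convergence of $\gamma-\gamma_0$ by a change of measure from a random walk. \citet{BZ24} used the same method for a two-line representation of open TASEP, in which the boundary parameters may be arbitrary real numbers. More recently, \citet{SY26} used weighted Motzkin paths to approximate the stationary measure of open ASEP with fixed rates in total variation.

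The closest work on general edge weights is \citet{BKW24}, which extends \citet{BW24b}. It finds the limits of the initial and final segments of the path when the boundary weights are fixed. The sequences $\pi,\wt\pi$ and the Markov chain of Section \ref{sec:rep} appear there. The main example of that paper has $a_n=1-q^{n+2}$, $b_n=\sigma(1-q^{n+1})$, $c_n=1-q^n$, and an extra factor $1-q^{\gamma_0+1}$. In our regime this factor tends to $1$ in probability, so Corollary \ref{cor}(i) gives the limit of the whole path for every fixed $q\in[0,1)$. The three cases of the corollary parallel the three regimes of wetting models \citep{CGZ06}; see \citet{CDH15} for potentials of order $n^{-2}$. Regular variation also characterizes scaling limits of Christoffel--Darboux kernels \citep{ELW24}, although we do not use that result.

The sufficiency proof adapts classical tools. Bessel limits of birth and death chains go back to \citet{Lam62} and \citet{Sto63}; see also \citet{Ale11}. Lemma \ref{L:exit} is a variant of the Carne--Varopoulos bound \citep{Car85}. Lemma \ref{L:heat} uses resistance arguments as in \citet{BCK05} and \citet{CH08}. The main difficulty is necessity, since the law of the end-points says nothing directly about the size of $\mathfrak C_L$ or about the local behavior of the weights. We recover what is needed from total positivity \citep{KM59} and a comparison of the lengths $L$ and $2L$.

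Section \ref{sec:rep} sets up the Markov representation. Theorem \ref{thm:2} is proved in Section \ref{sec:suf}, Theorem \ref{thm:1} in Section \ref{sec:nec}, and Corollary \ref{cor} in Section \ref{sec:cor}.

\section{Markov representation for random Motzkin paths}\label{sec:rep}

Throughout, $C$ denotes a positive constant that may change from line to line. For a sequence $w$, we write $w(I)=\sum_{i\in I}w_i$, and $[w]_N$ denotes the measure with mass $w_i$ at the point $i/N$. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \citep[Theorems 1.5.2 and 1.5.6]{BGT87}. In particular, $\RV(\delta,v)$ implies the vague limits
\begin{equation}\label{vague}
[m]_N/V_N\to d(x^\delta),\qquad [\pi]_N/\Pi_N\to d(x^{(\delta+1)/2}),\qquad [\wt\pi]_N/\wt\Pi_N\to d(x^{(\delta+1)/2}).
\end{equation}

\subsection{The associated birth and death chain}
Since $\T\pi=\Lambda\pi$, the matrix $P(i,j)=\T(i,j)\pi_j/(\Lambda\pi_i)$ is stochastic. It is reversible, with
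\begin{equation}\label{rev}
m_nP(n,n+1)=m_{n+1}P(n+1,n)=1/r_n .
\end{equation}
Let $X$ be the corresponding chain, $\PP_i$ its law when $X_0=i$, and $\tau_l$ the hitting time of $l$. The kernel $h_n(i,j)=P^n(i,j)/m_j$ is symmetric. By telescoping,
\begin{equation}\label{rep}
\PP_L(\gamma)=\frac{\Lambda^L}{\mathfrak C_L}\,\rho_{L,0}^{\gamma_0}\pi_{\gamma_0}\prod_{k=1}^LP(\gamma_{k-1},\gamma_k)\,\frac{\wt\pi_{\gamma_L}}{m_{\gamma_L}}\rho_{L,1}^{\gamma_L}.
\end{equation}
Reversing the path exchanges $\pi$ with $\wt\pi$ and $\A$ with $\C$, and does not change $P$.

We have $P(n,n)=b_n/\Lambda$ and $P(n,n+1)P(n+1,n)=a_nc_{n+1}/\Lambda^2$. So by \eqref{ell} there is $\eps_0>0$ such that $P(i,j)\ge\eps_0$ whenever $|i-j|\le1$. It follows that the ratios of consecutive terms of $\pi$, $\wt\pi$ and $m$ are bounded away from $0$ and $\infty$. It also follows that the spectrum of $P$ on $\ell^2(m)$ lies in $[2\eps_0-1,1]$. The Dirichlet form is
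\[
\mathcal E(f)=\langle f,(I-P)f\rangle_m=\sum_n(f(n+1)-f(n))^2/r_n .
\]

By \eqref{rev}, the unique solution of $(P-I)f=g$ with $f(0)=0$ is
\[
Sg(n)=\sum_{k<n}r_k\sum_{j\le k}m_jg(j).
\]
Differentiating the recurrence for $p_n$ at $\Lambda$ gives $(P-I)\psi=1$. Hence
\begin{equation}\label{psi}
\psi_n=\sum_{k<n}r_kV_k,\qquad\text{and}\qquad \frac{\psi_{n'}-\psi_n}{V_{n'}}\le r([n,n'))\le\frac{\psi_{n'}-\psi_n}{V_n}\quad\text{for }n<n'.
\end{equation}
Finally, we put
\[
\beta(n)=P(n,n)-\theta,\qquad G_n=\sum_{k=1}^n(\mathbf 1_{\{X_k=X_{k-1}\}}-\theta),\qquad \Gamma_f(n)=\sum_jP(n,j)(f(j)-f(n))^2 .
\]

\subsection{Estimates under regular variation}

\begin{lemma}\label{L:exit}
Let $V$ be regularly varying of positive index, and let $\eps\in(0,1)$. There is $C$ such that for $n\ge1$ and $|l-i|\ge\eps\max(i,l)$,
\[
\PP_i(\tau_l\le n)\le Ce^{-(l-i)^2/(64n)} .
\]
\end{lemma}

\begin{proof}
Suppose that $0<l-i\le n$, and let $\sqrt z=(l-i)/(8n)$. Put $u_k=1$ for $k\le i$. For $k\ge i$, put
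\[
s_k=\sum_{j=i}^km_ju_j,\qquad u_{k+1}=u_k+zr_ks_k .
\]
Then $u$ is non-decreasing and $Pu\le(1+z)u$. So $(1+z)^{-k}u_{X_k}$ is a supermartingale, and $\PP_i(\tau_l\le n)\le(1+z)^n/u_l$. Since $r_km_{k+1}\ge1$ by \eqref{rev},
\[
u_{k+1}s_{k+1}\ge(u_k+zr_ks_k)(s_k+m_{k+1}u_k)\ge(1+\sqrt z)^2u_ks_k .
\]
With $l'=\fl{(i+l)/2}$, this gives
\[
m([i,l])\,u_l^2\ge u_ls_l\ge(1+\sqrt z)^{l-i}u_{l'}s_{l'}\ge(1+\sqrt z)^{l-i}\,m([i,l']).
\]
The ratio $m([i,l])/m([i,l'])$ is bounded, because $V$ is regularly varying and $l-i\ge\eps l$. The claim follows from $\log(1+\sqrt z)\ge\sqrt z/2$. For $l<i$, run the same recursion downwards from $i$ and use $r_km_k\ge1$. If $|l-i|>n$, the probability is zero.
\end{proof}

\begin{lemma}\label{L:inv}
Assume $\RV(\delta,v)$ and let $i_L/\sqrt L\to y\ge0$. Under $\PP_{i_L}$, we have $L^{-1/2}X_{\fl{L\cdot}}\Rightarrow Y$ in $D[0,\infty)$, where $Y_0=y$ and $Y/\sqrt v$ is a Bessel process of dimension $\delta$. If $\HH(\theta)$ holds as well, then jointly $L^{-1/2}G_{\fl{L\cdot}}\Rightarrow\sqrt{\theta(1-\theta)}B$, with $B$ independent of $Y$.
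\end{lemma}

\begin{proof}
By Lemma \ref{L:exit}, all moments of $L^{-1/2}\max_{k\le TL}X_k$ are bounded for fixed $T$. The lemma also gives, for $i\le K\sqrt L$,
\[
\PP_i\Big(\max_{k\le sL}|X_k-i|\ge\eps\sqrt L\Big)\le C(\eps,K)e^{-\eps^2/(64s)}.
\]
Tightness follows from the strong Markov property and Aldous's criterion \citep[Theorem 16.10]{Bil99}. Every limit point $Y$ is continuous.

By \eqref{vague}, $\sum_{j\le k}m_j\psi_j\sim\frac\delta{\delta+2}V_k\psi_k$. Therefore
\[
S\psi(n)\sim\frac\delta{\delta+2}\sum_{k<n}(\psi_{k+1}-\psi_k)\psi_k\sim\frac{\delta}{2(\delta+2)}\psi_n^2 .
\]
The processes $\psi(X_n)-n$ and $S\psi(X_n)-\sum_{k<n}\psi(X_k)$ are martingales. Put $Z=Y^2/v$. Passing to the limit with the help of the moment bounds, we find that $Z_t-\delta t$ and $Z_t^2-2(\delta+2)\int_0^tZ_s\,ds$ are martingales. Hence $d\langle Z\rangle_t=4Z_t\,dt$, so $Z$ solves $dZ=\delta\,dt+2\sqrt Z\,dW$ for a Brownian motion $W$. This equation has a unique strong solution, the squared Bessel process \citep[Chapter XI]{RY99}.

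Now assume $\HH(\theta)$ and put $\phi=S\beta$, so that $\phi(k+1)-\phi(k)=r_k\Delta_k$. By the Cauchy--Schwarz inequality and \eqref{psi}, $\sum_{n\le k<2n}r_k|\Delta_k|=o(n)$. Thus $\phi(n)=o(n)$. Moreover, $m_k\Gamma_\phi(k)=r_k\Delta_k^2+r_{k-1}\Delta_{k-1}^2$, where the last term is absent for $k=0$. This gives $S\Gamma_\phi=o(\psi)$. For $l=\lceil K\sqrt L\rceil$ with $K>y$, optional stopping yields
\[
\EE_{i_L}\sum_{k<\tau_l}\Gamma_\phi(X_k)\le S\Gamma_\phi(l)=o(L).
\]
The martingale $\phi(X_n)-\sum_{k<n}\beta(X_k)$ has conditional variances at most $\Gamma_\phi(X_k)$, and $\beta^2\le\Gamma_\phi$ by Jensen's inequality. By Doob's inequality we conclude that, in probability,
\[
\max_{n\le TL}\Big|\sum_{k<n}\beta(X_k)\Big|=o(\sqrt L),\qquad\sum_{k<TL}\beta(X_k)^2=o(L).
\]
So $G_n$ can be replaced by the martingale $M_n=G_n-\sum_{k<n}\beta(X_k)$. It has bounded increments, and its bracket is $\theta(1-\theta)n+o(L)$. Since $\psi(X)$ does not move during a horizontal step, the bracket of $M_n$ with $\psi(X_n)-n$ equals $-\sum_{k<n}P(X_k,X_k)=o(L^{3/2})$. Thus, in any joint limit, $L^{-1/2}M$ becomes $\sqrt{\theta(1-\theta)}B$, where $B$ is a Brownian motion in the joint filtration and $\langle B,W\rangle=0$. By L\'evy's theorem, $B$ is independent of $W$, and hence of $Z$.
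\end{proof}

\begin{lemma}\label{L:heat}
Assume $\RV(\delta,v)$ and let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item For $n\ge2$, we have $h_n(i,j)\le C\big(1+(i+j)^2/n\big)(V_iV_j)^{-1/2}$.
\item If $n\ge4$ and $|i-j|\ge\eps\max(i,j)$, the bound in (i) holds with an extra factor $e^{-(i-j)^2/(Cn)}$, where $C$ depends on $\eps$.
\item If $n/L\to t>0$, $i/\sqrt L\to x>0$ and $j/\sqrt L\to y>0$, then
\[
V_{\sqrt L}\,h_n(i,j)\to\delta^{-1}(xy)^{(1-\delta)/2}\,\g^{(\delta)}_{vt}(x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\fl{n/2}$. Since $\|h_k(i,\cdot)\|_m^2=h_{2k}(i,i)$, we have $h_n(i,j)^2\le h_{2k}(i,i)h_{2k}(j,j)$. The spectrum of $P$ stays away from $-1$, so the spectral theorem gives $\mathcal E(h_n(i,\cdot))\le Ch_{2k}(i,i)/n$. By the Cauchy--Schwarz inequality and \eqref{psi}, for $j\le j'$,
\begin{equation}\label{osc}
|h_n(i,j')-h_n(i,j)|^2\le C\,\frac{\psi_{j'}-\psi_j}{nV_j}\,h_{2k}(i,i).
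\end{equation}
Take $n=2k$ and $j=i$. Choose $j'\in[i,2i]$ with $h_n(i,j')\le1/m([i,2i])\le C/V_i$. Then \eqref{osc} yields $h_{2k}(i,i)\le C(1+i^2/k)/V_i$, which proves (i).

In (ii) we may assume $j\ge i+2$. Every path from $i$ to $j$ visits $l=\fl{(i+j)/2}$. Either the path or its reversal does so by time $n'=\lceil n/2\rceil$. Therefore
\[
h_n(i,j)\le\PP_i(\tau_l\le n')\max_{n-n'\le s\le n}h_s(l,j)+\PP_j(\tau_l\le n')\max_{n-n'\le s\le n}h_s(l,i).
\]
Now apply Lemma \ref{L:exit} and (i), noting that $V_l\ge V_i$ and $V_l\ge V_j/C$.

The process $Y$ has transition density $(y/x)^{(\delta-1)/2}\g^{(\delta)}_{vt}(x,y)$. So by Lemma \ref{L:inv} and \eqref{vague}, (iii) holds after averaging with respect to $m$ over $j/\sqrt L\in[y,y+\eta]$, for any $\eta>0$. By \eqref{osc} and (i), the oscillation of $V_{\sqrt L}h_n(i,\cdot)$ on this range is at most $C\sqrt\eta+o(1)$. Letting $\eta\to0$ proves (iii).
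\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:suf}

Write $N=\sqrt L$, $x=i/N$ and $y=j/N$. By \eqref{rep},
\begin{equation}\label{sum}
\frac{V_N\,\mathfrak C_L}{\Lambda^L\Pi_N\wt\Pi_N}=\sum_{i,j}\frac{\pi_i}{\Pi_N}\frac{\wt\pi_j}{\wt\Pi_N}\,\rho_{L,0}^i\rho_{L,1}^j\,V_Nh_L(i,j).
\end{equation}
Since $\A+\C>0$, there is $\eps>0$ such that $\rho_{L,0}^i\rho_{L,1}^j\le e^{-(x+y)/C}$ when $|x-y|\le\eps\max(x,y)$ and $L$ is large. For the remaining pairs, the Gaussian factor in Lemma \ref{L:heat}(ii) dominates $\rho_{L,0}^i\rho_{L,1}^j\le e^{C(x+y)}$. Hence for all $i,j$,
\[
\rho_{L,0}^i\rho_{L,1}^j\,h_L(i,j)\le Ce^{-(x+y)/C}(V_iV_j)^{-1/2}.
\]
The function $\Pi_n/\sqrt{V_n}$ is regularly varying of index $1/2$. By Potter's bounds,
\[
\sum_{2^k\le x<2^{k+1}}\frac{\pi_i}{\Pi_N}\Big(\frac{V_N}{V_i}\Big)^{1/2}e^{-x/C}\le C\,2^{-|k|/4},\qquad k\in\mathbb Z,
\]
and the term $i=0$ tends to zero. The same holds for $\wt\pi$. So the terms of \eqref{sum} with $(x,y)$ outside a large compact subset of $(0,\infty)^2$ have a uniformly small sum. On compact sets we apply Lemma \ref{L:heat}(iii) and \eqref{vague}. This proves $\mathfrak K<\infty$ and \eqref{CL}.

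Next, fix $s\in(0,1)$ and put $k=\fl{sL}$. Let $\Phi$ be a functional of the first $k$ steps with $|\Phi|\le1$, and let $\chi\in C_c((0,\infty)^3)$. We sum over the last $L-k$ steps in \eqref{rep}, and use \eqref{CL}, \eqref{vague} and Lemma \ref{L:heat}(iii). Uniformly in $\Phi$, we obtain
\begin{equation}\label{key}
\EE_L\Big[\Phi\,\chi\Big(\frac{\gamma_0}N,\frac{\gamma_k}N,\frac{\gamma_L}N\Big)\Big]=\sum_i\frac{\pi_i}{\Pi_N}\,\EE_i\Big[\Phi\,\wh\chi\Big(\frac iN,\frac{X_k}N\Big)\Big]+o(1),
\end{equation}
where
\[
\wh\chi(x,w)=\frac{2e^{-\C x}w^{(1-\delta)/2}}{(\delta+1)\mathfrak K}\int_0^\infty\g^{(\delta)}_{v(1-s)}(w,y)e^{-\A y}\chi(x,w,y)\,dy .
\]
Let $\Phi$ be a continuous function of the rescaled path on $[0,s]$, and write $\xi=\xi^{(\delta,v)}$. By Lemma \ref{L:inv}, \eqref{vague} and \eqref{xi}, the right-hand side of \eqref{key} converges to $\EE[\Phi(\xi)\chi(\xi_0,\xi_s,\xi_1)]$. The case $\Phi=1$ with $\chi\uparrow1$ shows that the cut-off $\chi$ removes arbitrarily little mass. Thus \eqref{path} holds in $D[0,s]$ for every $s<1$. Under $\HH(\theta)$, we may let $\Phi$ depend also on the rescaled count $G$, and we get \eqref{joint} on $[0,s]$.

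The reversed path satisfies the same assumptions. Convergence of the reversed path on $[0,2/3]$ controls the moduli of continuity of both coordinates on $[1/3,1]$. Hence the convergence holds on $[0,1]$.\qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:nec}

The two converse implications are the following.

\begin{proposition}\label{P:1}
Statement (b) of Theorem \ref{thm:1} implies $\RV(3,v)$.
\end{proposition}

\begin{proposition}\label{P:2}
Assume $\RV(3,v)$. If \eqref{joint} holds in $D([0,1],\mathbb R^2)$ with $\delta=3$ for some $\A,\C$ with $\A+\C>0$, then $\HH(\theta)$ holds.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Theorem \ref{thm:2} shows that (a) implies (c), and gives the sufficiency of $\HH(\theta)$. Clearly (c) implies (b). The propositions give the rest.
\end{proof}

\subsection{Proof of Proposition \ref{P:1}}
Write $q_s=\g^{(3)}_{vs}$, and let $Q_s$ be the integral operator on $(0,\infty)$ with this kernel. We work with a real parameter $t\to\infty$ and put $N=\sqrt t$. A function of $i$ is also viewed as a function of $x>0$ through $i=\fl{xN}$. Vague convergence refers to $(0,\infty)$ or $(0,\infty)^2$, and $J$ denotes a compact interval of positive length in $(0,\infty)$.

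\medskip\noindent\emph{Step 1: continuous time.}
Put $\wh P_t=e^{t(P-I)}$ and $\wh h_t(i,j)=\wh P_t(i,j)/m_j$. We claim that there are constants $Z_t$ such that
\begin{equation}\label{cont}
\frac1{Z_t}\sum_{i,j}\pi_i\wh h_t(i,j)\wt\pi_j\,\varphi(i/N,j/N)\to\iint\varphi\,q_1\,dx\,dy,\qquad\varphi\in C_c((0,\infty)^2).
\end{equation}
By (b) and \eqref{rep}, this holds for the discrete-time kernels $h_n$, with $N=\sqrt n$ and some constants $z_n$.

For $i,j\le K\sqrt n$, the numbers $\pi_i,\wt\pi_j,m_j$ are $e^{O(\sqrt n)}$. Going through $0$ gives $P^n(i,j)\ge\eps_0^{i+j+1}P^{2k}(0,0)$, where $k=\fl{(n-i-j)/2}$. Also $P^{2k}(0,0)=\int(x/\Lambda)^{2k}\nu(dx)=e^{o(k)}$, because $\Lambda\in\operatorname{supp}\nu$. Therefore
\begin{equation}\label{subexp}
z_n=e^{o(n)},\qquad\text{and}\qquad\wh P_t(i,i)=e^{o(t)}\quad\text{uniformly in }i\le2N .
\end{equation}
Now $\wh h_t=\sum_ne^{-t}\frac{t^n}{n!}h_n$. Choose $\eps_t\to0$ so slowly that
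\[
\sqrt t+\max_{t/2\le n\le2t}|\log z_n|=o(\eps_t^2t),
\]
and let $Z_t=\sum_{|n-t|\le\eps_tt}e^{-t}\frac{t^n}{n!}z_n$. The indices with $|n-t|\le\eps_tt$ produce the limit in \eqref{cont}. Since $h_n(i,j)\le1/m_j$, the other indices contribute at most $e^{O(\sqrt t)-\eps_t^2t/3}=o(Z_t)$ to the sum. This proves the claim.

\medskip\noindent\emph{Step 2: factorization of the kernel.}
The transition matrix of a birth and death process in continuous time is totally positive \citep{KM59}. In particular,
\begin{equation}\label{TP}
\mathcal R_t(i,i';j,j'):=\frac{\wh h_t(i,j)\wh h_t(i',j')}{\wh h_t(i,j')\wh h_t(i',j)}\ge1\qquad\text{for }i\le i',\ j\le j'.
\end{equation}
This ratio is multiplicative when the rectangle $[i,i']\times[j,j']$ is cut in two. So it increases with the rectangle.

For compact intervals $I,I'\subset(0,\infty)$, let $W(I,I')$ be the sum of $\pi_i\wh h_t(i,j)\wt\pi_j$ over $i/N\in I$, $j/N\in I'$. If $I$ lies to the left of $I'$, then
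\[
\frac{W(I,I)W(I',I')}{W(I,I')W(I',I)}
\]
is a weighted average of $\mathcal R_t(i,i';j,j')$ over $i,j\in NI$ and $i',j'\in NI'$. Its limit is given by \eqref{cont}. Now let $i\le j$, $i/N\to x>0$ and $j/N\to y$. Short intervals $I,I'$ just outside $[x,y]$ bound $\mathcal R_t(i,j;i,j)$ from above. Short intervals just inside bound it from below; if $x=y$, we use the lower bound $1$ instead. Hence
\[
\mathcal R_t(i,j;i,j)\to q_1(x,x)q_1(y,y)/q_1(x,y)^2 .
\]
Put $F_t(i)=(\wh h_t(i,i)/q_t(i,i))^{1/2}$ for $i\ge1$. By symmetry of $\wh h_t$, we have shown that
\begin{equation}\label{fact}
\wh h_t(i,j)\sim F_t(i)F_t(j)\,q_t(i,j)\quad\text{uniformly for }i/N,\,j/N\in J .
\end{equation}
Insert this into \eqref{cont}. The measure $[\pi F_t]_N\otimes[\wt\pi F_t]_N$, suitably normalized, tends to Lebesgue measure. Therefore, vaguely,
\begin{equation}\label{leb}
\frac{[\pi F_t]_N}{[\pi F_t]_N([1,2])}\to dx,\qquad\frac{[\wt\pi F_t]_N}{[\wt\pi F_t]_N([1,2])}\to dx .
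\end{equation}

\medskip\noindent\emph{Step 3: compactness.}
Put $e_t(x,l)=N\wh h_t(i,l)/F_t(i)$, where $i=\fl{xN}$. By \eqref{fact}, $e_t(x,l)\sim F_t(l)q_1(x,l/N)$ for $x,l/N\in J$. Fix $w>0$ and compare $l$ with $\fl{wN}$ in \eqref{TP}. For $x<x'$ in $J$, and uniformly in $l$, we get
\begin{align}
e_t(x',l)&\le(1+o(1))\frac{q_1(x',w)}{q_1(x,w)}\,e_t(x,l),\qquad l\le wN,\label{LR1}\\
e_t(x,l)&\le(1+o(1))\frac{q_1(x,w)}{q_1(x',w)}\,e_t(x',l),\qquad l>wN.\label{LR2}
\end{align}

Write $u_t\rightsquigarrow u$ if two things hold: the functions $u_t$ are eventually bounded on every $J$, and for all $x$ outside a countable set, $u_t(x_t)\to u(x)$ whenever $x_t\to x$. In that case $u_t\lambda_t\to u(x)\,dx$ vaguely, for any measures $\lambda_t\to dx$.

Consider a finite-valued mixture $u_t=\sum_l\alpha_t(l)e_t(\cdot,l)$ with $\alpha_t\ge0$. By \eqref{TP}, the ratio $\wh h_t(i,l)/\wh h_t(i,\fl N)$ is monotone in $i$. It decreases for $l\le N$ and increases for $l>N$. Hence, locally uniformly,
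\[
u_t=(1+o(1))\,q_1(\cdot,1)\,(u_t^\uparrow+u_t^\downarrow),
\]
where $u_t^\uparrow$ and $u_t^\downarrow$ are non-negative, and respectively non-decreasing and non-increasing. Helly's theorem now gives the following.

\smallskip
(M) \emph{If $\inf_Ju_t$ stays bounded for every $J$, then every sequence $t\to\infty$ has a subsequence along which $u_t\rightsquigarrow u$, with $u$ continuous outside a countable set.}

\medskip\noindent\emph{Step 4: comparison of the times $t$ and $2t$.}
Let $\omega_t=F_{2t}/F_t$. Apply \eqref{leb} at the times $t$ and $2t$. If $\lambda_t$ denotes the first measure in \eqref{leb}, there are constants $\kappa_t>0$ such that $\kappa_t^{-1/2}\omega_t\lambda_t\to dx$. By the Chapman--Kolmogorov equation and \eqref{fact},
\[
\sum_lm_l\wh h_t(l,\fl N)\,e_t(x,l)\sim\omega_t(x)\,F_{2t}(\fl N)\,q_2(x,1).
\]
So (M) applies to a suitable multiple of the left-hand side. It shows that every sequence $t\to\infty$ has a subsequence along which
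\begin{equation}\label{omega}
\kappa_t^{-1/2}\omega_t\rightsquigarrow1 .
\end{equation}
Put $\mu_t=N^{-1}[F_t^2m]_N$. We shall prove that
\begin{equation}\label{mu}
\kappa_t\to1\qquad\text{and}\qquad\mu_t\to dx\ \text{ vaguely.}
\end{equation}

Work along a subsequence as in \eqref{omega}, and call the points outside its exceptional set good. For good $x,y$, the Chapman--Kolmogorov equation gives
\begin{equation}\label{CK}
\frac1{N\kappa_t}\sum_lm_l\,e_t(x,l)e_t(y,l)\to q_2(x,y)=\int_0^\infty q_1(x,w)q_1(y,w)\,dw .
\end{equation}
The terms with $l/N\in J$ contribute $(1+o(1))\kappa_t^{-1}\int_Jq_1(x,w)q_1(y,w)\mu_t(dw)$. So $\mu_t/\kappa_t$ is locally bounded, and we may assume that it converges vaguely to a measure $\mu$.

Let $g=\sum_k\alpha_kq_1(x_k,\cdot)$ be a finite real combination with good $x_k$. Expand $\sum_lm_l(\sum_k\alpha_ke_t(x_k,l))^2$ using \eqref{CK}, and discard the terms with $l/N\notin J$. As $J$ is arbitrary, this gives $\int g^2d\mu\le\int g^2dw$. By Lemma \ref{L:A}(ii) and Fatou's lemma, the same inequality holds for all $g\in C_c^\infty(0,\infty)$. Thus $dw-\mu(dw)$ is a non-negative measure.

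Take good points $x_0<x<x'$, and split the sum in \eqref{CK}, with $y=x$, at $\eps N$ and $N/\eps$. By \eqref{LR1} and \eqref{LR2},
\[
\int q_1(x,w)^2\,(dw-\mu(dw))\le\frac{q_1(x,\eps)^2}{q_1(x_0,\eps)^2}\,q_2(x_0,x_0)+\frac{q_1(x,1/\eps)^2}{q_1(x',1/\eps)^2}\,q_2(x',x').
\]
By \eqref{ratio}, the right-hand side tends to $C(x_0)x^2e^{-x^2/v}$ as $\eps\to0$. In view of \eqref{sinh}, we obtain
\[
\int e^{-w^2/v}\sinh^2(xw/v)\,(dw-\mu(dw))\le Cx^2\quad\text{for all good }x>x_0 .
\]
Letting $x\to\infty$ forces $\mu(dw)=dw$. Hence $\mu_t/\kappa_t\to dw$ as $t\to\infty$.

Since $F_{2t}^2=\omega_t^2F_t^2$, this limit and \eqref{omega} give $\kappa_{2t}\sim\mu_{2t}([1,2])\sim\kappa_t^2$. On the other hand, $F_t(l)^2m_l=\wh P_t(l,l)/q_t(l,l)$, so \eqref{subexp} shows that $\log\kappa_t=o(t)$. Consequently
\[
\log\kappa_t=\sum_{k\ge0}2^{-k-1}\big(2\log\kappa_{2^kt}-\log\kappa_{2^{k+1}t}\big)\to0,
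\]
and \eqref{mu} is proved.

\medskip\noindent\emph{Step 5: identification of $F_t$.}
Put $u_t=A_t/F_t$, where the constant $A_t$ is chosen so that $\min_{[1,2]}u_t=1$. Since $\wh P_t$ is stochastic,
\begin{equation}\label{super}
u_t(x)=\frac{A_t}N\sum_lm_le_t(x,l)\ge(1+o(1))\int_Jq_1(x,w)u_t(w)\,\mu_t(dw),
\end{equation}
locally uniformly in $x$. Taking $x$ with $u_t(x)=1$, we see from \eqref{mu} that $\inf_Ju_t$ is bounded. By (M), we may pass to a subsequence along which $u_t\rightsquigarrow u$. Then $u\ne0$ and $u\ge Q_1u$ almost everywhere. By \eqref{omega} and \eqref{mu}, along a further subsequence $A_t/F_{t/2^k}\rightsquigarrow u$ for every $k$. Applying \eqref{super} at time $t/2^k$ gives $u\ge Q_{2^{-k}}u$ almost everywhere.

Let $0\le\varphi\in C_c^\infty(0,\infty)$. Then $\int u\,(Q_s\varphi-\varphi)/s\le0$ for $s=2^{-k}$. The integrand is non-negative off the support of $\varphi$. On the support, $(Q_s\varphi-\varphi)/s\to v\varphi''/2$ uniformly. Hence $\int u\varphi''\le0$, and we may take $u$ to be concave. Being non-negative and non-zero on $(0,\infty)$, it is positive and non-decreasing.

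We now have
\begin{equation}\label{mlim}
A_t^2N^{-1}[m]_N=u_t^2\mu_t\to u(x)^2dx .
\end{equation}
Every sequence $t\to\infty$ has a subsequence of this kind. So
\[
\liminf_{N\to\infty}\frac{m((2N,4N])}{m((N,2N])}\ge2 .
\]
Summing a geometric series over dyadic blocks, we get
\begin{equation}\label{small}
\limsup_{N\to\infty}\frac{V_{\eps N}}{m((N,2N])}\le C\sqrt\eps .
\end{equation}

Return to the subsequence, and consider
\[
\frac{A_t^2}N\sum_{i/N\in J}m_i\sum_l\wh P_t(i,l),
\]
which tends to $\int_Ju^2$. We split the inner sum into three ranges.
\begin{itemize}
\item By reversibility, the terms with $l\le\eps N$ contribute at most $A_t^2V_{\eps N}/N$. By \eqref{mlim} and \eqref{small}, this is at most $C\sqrt\eps+o(1)$.
\item By \eqref{fact}, the terms with $\eps N<l\le N/\eps$ tend to $\int_Ju(x)\int_\eps^{1/\eps}q_1(x,w)u(w)\,dw\,dx$.
\item Fix $x'>\max J$. By \eqref{LR2}, the terms with $l>N/\eps$ contribute at most
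\[
(1+o(1))\,u_t(x')\int_J\frac{q_1(x,1/\eps)}{q_1(x',1/\eps)}\,u_t(x)\,\mu_t(dx).
\]
This vanishes when $t\to\infty$ and then $\eps\to0$.
\end{itemize}
Thus $\int_Ju\,(u-Q_1u)=0$ for every $J$, and so $u=Q_1u$. A positive concave function grows at most linearly. By Lemma \ref{L:A}(i), $u$ is a positive multiple of $x$.

Note that $A_t\pi=u_t\,\pi F_t$, and similarly for $\wt\pi$. By \eqref{leb} and \eqref{mlim}, the measures $[\pi]_N$, $[\wt\pi]_N$ and $[m]_N$, normalized by their mass on $(1,2]$, converge vaguely to multiples of $x\,dx$, $x\,dx$ and $x^2dx$. The limits do not depend on the subsequence. As in \eqref{small}, the mass of $[0,\eps]$ is uniformly small. Hence $\Pi$, $\wt\Pi$ and $V$ are regularly varying of indices $2$, $2$ and $3$. Moreover, by \eqref{fact}, along the subsequence and for $x$ outside a countable set,
\begin{equation}\label{bes}
[\wh P_t(\fl{xN},\cdot)]_N\to\frac wx\,q_1(x,w)\,dw .
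\end{equation}
The limit is a probability measure, so this convergence is weak.

\medskip\noindent\emph{Step 6: asymptotics of $\psi$.}
Take $t=n^2$. Let $g=1$ on $[0,n]$, $g=0$ on $[2n,\infty)$, and $g(l)-g(l+1)=r_l/r([n,2n))$ in between. By the spectral theorem, \eqref{mlim} and \eqref{bes},
\[
\frac{n^2}{r([n,2n))}=t\,\mathcal E(g)\ge\langle g,(I-\wh P_t)g\rangle_m\ge\frac12\sum_{n/2\le i\le n}m_i\wh P_t(i,[2n,\infty))\ge V_n/C .
\]
By \eqref{psi}, $\psi_{2n}-\psi_n\le Cn^2$, and hence $\psi_n\le Cn^2$.

The functions $\psi_{\fl{xN}}/t$ are monotone in $x$. So we may assume that they converge, in the sense of $\rightsquigarrow$, to a function $\Psi$ with $0\le\Psi(x)\le Cx^2$. Lemma \ref{L:exit} now applies and gives $\EE_iX_n^4\le C(i^4+n^2)$. This provides the uniform integrability needed to pass to the limit in $\wh P_t\psi=\psi+t$. By \eqref{bes}, the function $f(x)=x\Psi(x)$ satisfies $Q_1f=f+x$ almost everywhere. So does $x^3/(3v)$. By Lemma \ref{L:A}(i), $\Psi(x)-x^2/(3v)$ is almost everywhere constant, and letting $x\to0$ shows that the constant is $0$. Therefore $\psi_n\sim n^2/(3v)$.\qed

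\subsection{Proof of Proposition \ref{P:2}}
We first transfer the assumption to the chain $X$. Use \eqref{key} with $s=1/2$, and note that every function in $C_c((0,\infty)^2)$ has the form $\wh\chi$. Let $X_0$ have a law proportional to $\pi_if(i/\sqrt L)$, with $0\le f\in C_c(0,\infty)$ and $f\ne0$. Then \eqref{joint} implies that $L^{-1/2}(X_{\fl{L\cdot}},G_{\fl{L\cdot}})$ converges on $[0,1/2]$ to $(Y,\sqrt{\theta(1-\theta)}B)$, with $Y$ and $B$ independent.

Let $i_L/\sqrt L\to y>0$. The process $Y$ hits $y$ before time $1/4$ with positive probability, and it crosses this level immediately on hitting it. So we may apply the strong Markov property at $\tau_{i_L}$, on the event $\{\tau_{i_L}\le L/4\}$. This gives the same convergence under $\PP_{i_L}$ on $[0,1/4]$. Taking $L=Kn^2$ with arbitrary $K\in\mathbb N$, we conclude that under $\PP_{i_n}$,
\begin{equation}\label{chain}
n^{-1}(X_{\fl{n^2\cdot}},G_{\fl{n^2\cdot}})\Rightarrow(Y,\sqrt{\theta(1-\theta)}B)\quad\text{on }[0,\infty),\quad\text{whenever }i_n/n\to y>0 .
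\end{equation}

Let $\tau$ be the exit time of $X$ from $(n,4n)$. By \eqref{chain}, there is $K$ such that for all large $n$ and all $i\in[n,4n]$,
\[
\PP_i\Big(\tau>Kn^2\ \text{ or }\ \max_{k\le\tau}|G_k|>Kn\Big)\le\frac12 .
\]
By the Markov property, $\tau/n^2$ and $G_\tau/n$ have uniform exponential tails. So their moments converge in \eqref{chain}. Since $B$ is independent of $Y$, we get, uniformly in $i\in[n,4n]$,
\begin{equation}\label{mom}
w(i):=\EE_iG_\tau=o(n),\qquad\EE_iG_\tau^2=\theta(1-\theta)\EE_i\tau+o(n^2).
\end{equation}

We have $(P-I)w=-\beta$ on $(n,4n)$. So there is a constant $d_n$ such that $w(l+1)-w(l)=-r_l(\Delta_l-d_n)$ for $n\le l<4n$. The process $G_k+w(X_k)$ is a martingale up to time $\tau$. Since $w(X)$ does not move during a horizontal step, the conditional variance of an increment from site $l$ is
\[
\big(\theta(1-\theta)+(1-2\theta)\beta(l)\big)+2\theta\beta(l)+\Gamma_w(l)=\theta(1-\theta)+\beta(l)+\Gamma_w(l).
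\]
Summing up to time $\tau$ gives
\[
\EE_iG_\tau^2-w(i)^2=\theta(1-\theta)\EE_i\tau+w(i)+\EE_i\sum_{k<\tau}\Gamma_w(X_k).
\]
By \eqref{mom}, the last expectation is $o(n^2)$.

Starting from $i$, the expected number of visits to $l$ before time $\tau$ is
\[
m_l\,\frac{r([n,i\wedge l))\;r([i\vee l,4n))}{r([n,4n))}.
\]
For $i=2n$ and $3n/2\le l\le7n/2$, this is at least $m_ln^2/(CV_n)$ by \eqref{psi}. Since $m_l\Gamma_w(l)\ge r_l(\Delta_l-d_n)^2$, we obtain
\begin{equation}\label{window}
\sum_{3n/2\le l\le7n/2}r_l(\Delta_l-d_n)^2=o(V_n).
\end{equation}
The ranges of summation for $n$ and $2n$ share the interval $[3n,7n/2]$, on which $r$ has total mass of order $n^2/V_n$. Hence $d_{2n}-d_n=o(V_n/n)$. As $V_n/n$ is regularly varying of positive index, it follows that $d_n=o(V_n/n)$ along $n=2^k$. For these $n$, \eqref{window} therefore holds with $d_n$ replaced by $0$. The corresponding ranges cover all large integers, and summing over them gives $\HH(\theta)$.\qed

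\section{Proof of Corollary \ref{cor}}\label{sec:cor}

At $x=2+\sigma$, the recurrence has the form $f_{n+1}-2f_n+f_{n-1}=\ell_n(f)$. Here $\ell_n(f)$ is linear in $f_{n-1},f_n,f_{n+1}$, and its coefficients are absolutely summable against $n$. For large $n_0$, the equation $f_n=1+\sum_{k>n}(k-n)\ell_k(f)$ can be solved by contraction in $\ell^\infty([n_0,\infty))$. This gives a solution $f_n\to1$ of the recurrence. The Wronskian $W_n=y_{n+1}f_n-y_nf_{n+1}$ satisfies $a_nW_n=c_nW_{n-1}$, so it either vanishes identically or has a non-zero limit. Since $y_{n+1}/f_{n+1}-y_n/f_n=W_n/(f_nf_{n+1})$, either $y_n\to A$ or $y_n\sim An$, with $A\ne0$.

By Weyl's theorem, the Jacobi matrix of $\nu$ has essential spectrum $[\sigma-2,\sigma+2]$, so $\Lambda\ge2+\sigma$. If some $y_n\le0$, then $\Lambda>2+\sigma$ is an atom of $\nu$. In this case $\sum_nm_n=1/\nu(\{\Lambda\})<\infty$, so $\RV(3,v)$ fails and Theorem \ref{thm:1} gives (iii).

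If all $y_n>0$, then $\T y=(2+\sigma)y$ implies $\int x^k\nu(dx)=\T^k(0,0)\le(2+\sigma)^k$. Hence $\Lambda=2+\sigma$ and $\pi=y$. The ratio $\wt\pi_n/\pi_n$ has a positive limit. Put $\delta=3$ in case (i) and $\delta=1$ in case (ii). Then $r_n\sim\Lambda/m_n$ and $V_n\sim nm_n/\delta$. By \eqref{psi}, $\psi_n\sim\Lambda n^2/(2\delta)$, so $\RV(\delta,2/\Lambda)$ holds. In case (i), Kronecker's lemma gives $\Delta_n=o(n^2)$, which implies $\HH(\theta)$. Now apply Theorem \ref{thm:2}.

Finally, suppose that $a_nc_{n+1}\le1$ and $b_n\le\sigma$ for all $n$, and put $\wh y_n=a_0\cdots a_{n-1}y_n$. By induction, $\wh y_n>0$ and $\wh y_{n+1}-\wh y_n\ge\wh y_n-\wh y_{n-1}\ge1$. So we are in case (i).\qed

\appendix
\section{Auxiliary formulas}

The kernel $q_1=\g^{(3)}_v$ is
\begin{equation}\label{sinh}
q_1(x,w)=\sqrt{\frac2{\pi v}}\,e^{-(x^2+w^2)/(2v)}\sinh(xw/v).
\end{equation}
Hence, for $0<x<x'$,
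\begin{equation}\label{ratio}
\lim_{w\to0}\frac{q_1(x',w)}{q_1(x,w)}=\frac{x'}x\,e^{-(x'^2-x^2)/(2v)},\qquad\lim_{w\to\infty}\frac{q_1(x,w)}{q_1(x',w)}=0 .
\end{equation}

\begin{lemma}\label{L:A}
\begin{enumerate}[(i)]
\item If $|f(x)|\le C(1+x)^C$ on $(0,\infty)$ and $Q_1f=f$ almost everywhere, then $f$ is almost everywhere a multiple of $x$.
\item Let $E$ be dense in $(0,\infty)$. Every $g\in C_c^\infty(0,\infty)$ is a limit, both uniformly and in $L^2(dw)$, of linear combinations of the functions $q_1(x,\cdot)$ with $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The odd extension of $f$ is a tempered distribution that is invariant under convolution with a Gaussian density. Its Fourier transform is annihilated by $1-e^{-vu^2/2}$, whose only zero is a double zero at the origin. So the extension is affine. Being odd, it is linear.

(ii) It suffices to prove density in the Sobolev space $H_0^1(0,\infty)$. The sine transform of $q_1(x,\cdot)$ is $e^{-vu^2/2}\sin(xu)$. Suppose that $f\in H_0^1$, with sine transform $\wh f$, is orthogonal to all these functions. Then
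\[
\int_0^\infty(1+u^2)e^{-vu^2/2}\wh f(u)\sin(xu)\,du=0
\]
for $x\in E$, and by continuity for all $x>0$. Hence $f=0$.
\end{proof}

\end{document}
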